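\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\tens}{\otimes}
\newcommand{\btens}{\mathbin{\underline{\otimes}}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm Im}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\dbar}{{\bar\partial}}
\allowdisplaybreaks

\begin{document}

\title{Dolbeault complexes and $*$-calculi on braided Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, complex structure, braided Hopf algebra, quantum plane}
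\subjclass[2020]{Primary 58B32; 16T05, 81R50, 46L87}

\begin{abstract}
Beggs and Majid extended the standard calculus on a braided plane $B_+(V)$ of real type to a factorisable Dolbeault complex. We prove the same for every left-covariant exterior algebra on every $*$-braided Hopf algebra with invertible antipode, and on an arbitrary $*$-algebra we classify such complexes by real flat bimodule connections. For braided planes the real type hypothesis is shown to be necessary, and on the quantum planes $\C_q^n$ the complex is unique. Its 1-forms, however, are not spanned by the elements $a\,\extd b$. We go on to solve the $*$-calculus problem on $\C_q^n$ with this surjectivity axiom imposed. The least possible rank is $n(n+3)/2$, so $5$ for $\C_q^2$, and it is attained by exactly one covariant left-projective $*$-calculus. This has both standard calculi as quotients, is free in all degrees and obeys the Poincar\'e lemma. The construction works for any Hecke braiding of real type, while for general braidings of real type we show that finite rank can be impossible.
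\end{abstract}
\maketitle

\section{Introduction}

The quantum plane $\C_q^2$, with $yx=qxy$ and $q$ real, has a natural $*$-structure and two standard covariant differential calculi \cite{PW,WZ}, but $*$ interchanges these calculi instead of preserving either of them. What should then play the role of real differential forms is an old problem, and it recurs for any calculus on a $*$-algebra that differs from its conjugate. Beggs and Majid \cite{BM} proposed to treat a calculus and its conjugate as the two halves of a complex structure. Their main result \cite[Thm.~3.3]{BM} is that for a braided plane or Nichols algebra $B_+(V)$, with $V$ a unitary object in a braided category of real type,
\begin{equation}\label{BMcx}
\Omega=\Lambda(V)\btens B_+(V)\btens\Lambda(V)
\end{equation}
is a factorisable Dolbeault complex. Factorisability is the substance of this statement, since without it one could set all mixed forms to zero.

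Our first aim is to determine when such a doubling exists. For any exterior algebra on any $*$-algebra, Theorem~\ref{thmconn} puts the factorisable Dolbeault complexes extending it in bijection with real flat bimodule connections on its 1-forms that respect its relations. For a maximal prolongation the last condition is automatic. Theorem~\ref{thmHopf} then shows that a doubling exists for every left-covariant exterior algebra on every $*$-braided Hopf algebra with invertible antipode. This contains (\ref{BMcx}), and also covers group algebras, enveloping algebras and the usual Dolbeault complex of $\C^n$. The remaining hypothesis of real type cannot be dropped: the standard calculus on $B_+(V)$ can be doubled if and only if the braiding is of real type, see Theorem~\ref{thmconverse}. On $\C_q^n$ we show in Theorem~\ref{thmunique} that (\ref{BMcx}) is the only doubling, with no covariance or grading assumed.

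We then turn to the surjectivity axiom $\Omega^1=A\,\extd A$ in the definition of a calculus. This fails for (\ref{BMcx}), because $\del v$ for $0\ne v\in V$ is not a sum of terms $a\,\extd b$. Thus (\ref{BMcx}) is a $*$-calculus only in the generalised sense, and the same is true of any Dolbeault complex with these two halves. We show that a surjective $*$-calculus on $\C_q^n$ having the standard calculus as a quotient needs at least $n(n+3)/2$ generators, and we construct one that is free of exactly this rank. On the quantum plane it has basis
\[ \extd x,\quad \extd y,\quad \extd(x^2),\quad \extd(xy),\quad \extd(y^2).\]
Its exterior algebra is free in every degree, has trivial cohomology and maps to (\ref{BMcx}), see Theorem~\ref{thmHecke}. It is the first member of a series which, by Theorem~\ref{thmclass}, exhausts the nonzero covariant $*$-calculi on $\C_q^n$ that are finitely generated and projective as left modules. These results hold for all real $q\ne0,\pm1$, and the construction applies to all Hecke braidings of real type. The corresponding statement for all braided planes of real type is false, as Example~\ref{exinf} shows. We do not decide it for particular non-Hecke cases such as the quantum Euclidean spaces.

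As to earlier work, we use complex structures in the sense of \cite{BegSmi,BegMa}. It is known that a factorisable one gives a holomorphic bimodule connection on $\Omega^{1,0}$, see \cite[Cor.~4.2]{BM} and \cite{BGKO}, so the new part of Theorem~\ref{thmconn} is the converse. Its classical model is the notion of a matched pair of Lie algebroids \cite{Mok}. \'O Buachalla \cite{Bua} gave low-degree criteria for a given splitting of a surjective $*$-calculus to extend to a factorisable complex structure on its maximal prolongation, whereas we start from one half and construct the mixed forms. Theorem~\ref{thmHopf} rests on the braided Hopf module theory of Bespalov and Drabant \cite{BD}, and the algebra obtained is a braided form of the two-sided smash product in \cite{HN}. Real calculi obtained by doubling appear in \cite{CHMW,FM}, and Fiore and Madore \cite{FM} already noted the failure of surjectivity for the doubled calculus on quantum Euclidean 3-space. Ogievetsky and Zumino \cite{OZ} related conjugate calculi by means of a scaling operator. The same operator underlies our construction, where we use it to twist a bimodule of braided jets in the manner of \cite{Zha}; for noncommutative jets see \cite{MS}. The case of rank $n$ in Theorem~\ref{thmclass} goes back to Pusz and Woronowicz \cite{PW}.

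The paper is arranged as follows. Section~\ref{secpre} fixes conventions and collects standard facts. Section~\ref{secconn} treats arbitrary $*$-algebras. Section~\ref{secHopf} has the construction for braided Hopf algebras, followed by the converse and uniqueness results for braided planes. Section~\ref{secsurj} is about surjective $*$-calculi and ends with explicit relations on $\C_q^2$.

\section{Preliminaries}\label{secpre}

Algebras are unital and over $\C$. A \emph{calculus} on $A$ is a bimodule $\Gamma$ with a derivation $\extd:A\to\Gamma$ such that $\Gamma=A\,\extd A$. Equivalently, $\Gamma=\Omega^1_u/N$ for a sub-bimodule $N$ of the kernel $\Omega^1_u\subset A\tens A$ of the product, with $\extd a=1\tens a-a\tens1$. An \emph{exterior algebra} is a differential graded algebra (DGA) generated by its degree zero part $A$ and by $\extd A$. The largest one extending $\Gamma$ is the maximal prolongation $T_A\Gamma/\langle R\rangle$, where
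\[ R=\Big\{\sum\extd a_i\tens\extd b_i\ \Big|\ \sum a_i\tens b_i\in N\Big\}\]
is a sub-bimodule of $\Gamma\tens_A\Gamma$, see \cite[Lemma~1.32]{BegMa}. One obtains the same $R$ by imposing instead $\sum a_i\extd b_i=0$, or instead $\sum(\extd a_i)b_i=0$.

On graded algebras we take $(\omega\eta)^*=(-1)^{|\omega||\eta|}\eta^*\omega^*$, and on tensor products we write $\dagger$ for the map that applies $*$ to each factor and reverses their order, without signs. If $A$ is a $*$-algebra then $\Gamma$ is a $*$-calculus exactly when $N^\dagger=N$, and its maximal prolongation is then a $*$-DGA. In general, an exterior algebra $(E^\bullet,\del)$ has a conjugate $(F^\bullet,\dbar)$, defined by an antilinear graded-antimultiplicative bijection $*:E^\bullet\to F^\bullet$ which extends $*$ on $A$ and obeys $*\del=\dbar*$. We write $E=E^1$ and $F=F^1$.

A \emph{Dolbeault complex} extending $E^\bullet$ (or $F^\bullet$) is a bigraded $*$-algebra $\Omega$ with anticommuting square-zero graded derivations $\del,\dbar$ of degrees $(1,0),(0,1)$, such that $(\Omega^{k,l})^*=\Omega^{l,k}$, $*\del=\dbar*$ and $\Omega^{\bullet,0}=E^\bullet$ as a DGA. Then $\Omega^{0,\bullet}=F^\bullet$. It is \emph{factorisable} if the product maps
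\[ E^k\tens_AF^l\to\Omega^{k,l},\qquad F^l\tens_AE^k\to\Omega^{k,l}\]
are bijective for all $k,l$. We call it \emph{surjective} if $\Omega^1=A\,\extd A$ for $\extd=\del+\dbar$. This is not part of the definition, so that (\ref{BMcx}) is included.

Next, let $H$ be a coquasitriangular $*$-bialgebra of real type \cite{Ma}, where $H=\C$ is allowed. Its comodules form a braided category $\CM^H$ in which every object has a conjugate, and real type gives
\begin{equation}\label{real} \dagger\Psi=\Psi\dagger\end{equation}
for the braiding $\Psi$. The braided tensor product of algebras is denoted $\btens$, with the usual signs in the graded case. A \emph{$*$-braided Hopf algebra} is a Hopf algebra $B$ in $\CM^H$ which is a comodule $*$-algebra and obeys $\Delta*=\dagger\Delta$. An exterior algebra $F^\bullet$ on $B$ in $\CM^H$ is \emph{left-covariant} if $\Delta$ extends to a morphism of DGAs $\lambda:F^\bullet\to B\btens F^\bullet$, with zero differential on the factor $B$. This is then a coaction, and we set $\Lambda_F=\{\eta\mid\lambda\eta=1\tens\eta\}$.

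\begin{lemma}\label{lemHopfmod} If the antipode $S$ is invertible and $F^\bullet$ is left-covariant, then the product maps $B\tens\Lambda_F\to F^\bullet$ and $\Lambda_F\tens B\to F^\bullet$ are bijective. The first carries $\Delta\tens\id$ to $\lambda$.
\end{lemma}
\proof The statements about the first map are the fundamental theorem of Hopf modules in a braided category \cite{BD}. They identify $\Lambda_F$ with the right $B$-module $F^\bullet/(\ker\epsilon)F^\bullet$, whose action we denote by $\triangleleft$. Since $\lambda$ is multiplicative, the second map followed by the inverse of the first is
\[ (\id\tens\triangleleft)(\Psi\tens\id)(\id\tens\Delta)=\Psi\circ(\triangleleft\tens\id)(\id\tens\Delta^{\rm op}),\qquad\Delta^{\rm op}=\Psi^{-1}\Delta.\]
Here $\Delta^{\rm op}$ is coassociative with antipode $S^{-1}$ \cite{Ma:alg}. Hence $(\triangleleft\tens\id)(\id\tens\Delta^{\rm op})$ is invertible, with inverse $(\triangleleft\tens\id)(\id\tens S^{-1}\tens\id)(\id\tens\Delta^{\rm op})$. \endproof

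Now let $V$ be finite-dimensional with an invertible solution $\Psi$ of the braid relations. It is a comodule of its coquasitriangular FRT bialgebra $H$, see \cite[Sec.~4.1]{Ma}. We say that $V$ is of \emph{real type} if it has an antilinear involution for which (\ref{real}) holds. In this case $H$ is a $*$-bialgebra of real type, with the matrix generators for a self-adjoint basis of $V$ taken self-adjoint.

The braided plane is $B=B_+(V)=TV/\oplus_k\ker[k,\Psi]!$, where $[k,\Psi]!$ is the sum of the positive braid lifts of all permutations of $k$ letters. We call its grading $B=\oplus B_k$ the \emph{weight}, put $B^+=\oplus_{k>0}B_k$ and write $\pi:V^{\tens k}\to B_k$ for the product. Its antipode is invertible, and for $V$ of real type it is a $*$-braided Hopf algebra \cite[Prop.~2.110]{BegMa}. The \emph{standard} exterior algebra \cite{Ma:hod} is the left-covariant one
\[ F^\bullet=B\btens\Lambda(V),\qquad\Lambda(V)=TV/\langle\im(\id+\Psi)\rangle,\qquad\dbar v=1\tens v\quad(v\in V).\]
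For maps $f,g$ from $V$ to an algebra, we let $f\cdot g$ denote $v\tens w\mapsto f(v)g(w)$. If $B$ is a $*$-algebra with $V^*=V$, then $F=B\tens V$ and its conjugate $E=V\tens B$ have the relations
\begin{equation}\label{std}\dbar\cdot\id=(\id\cdot\dbar)\Psi,\qquad\id\cdot\del=(\del\cdot\id)\Psi',\qquad\Psi'=\dagger\Psi\dagger.\end{equation}
Both are free on $V$ as left and as right modules. We give $\del v$ and $\dbar v$ weight one.

We say that $\Psi$ is \emph{Hecke} if $(\Psi-\mu)(\Psi+1)=0$ with $\mu$ real and $\mu\ne0,\pm1$. In this case we put $[k]=(\mu^k-1)/(\mu-1)$, write $\binom kj_\mu$ for the Gaussian binomials and $\Psi_i$ for $\Psi$ acting in places $i,i+1$, and set
\[\CS_k=\bigcap_i\ker(\Psi_i-\mu)\subseteq V^{\tens k},\qquad P_j=\pi\tens\pi:\CS_k\to B_j\tens B_{k-j}.\]
Note that $\CS_2=\im(\id+\Psi)$, and that the kernel of $\pi$ on $V\tens V$ is $K=\ker(\id+\Psi)=\im(\Psi-\mu)$. The following is standard.

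\begin{lemma}\label{lemHecke} In the Hecke case, $\pi:\CS_k\to B_k$ is bijective and $\Delta\pi(s)=\sum_j\binom kj_\mu P_j(s)$ for $s\in\CS_k$.
\end{lemma}
\proof The map $[k,\Psi]!$ has each $\id+\Psi_i$ as a left factor, so its image lies in $\CS_k$. It acts on $\CS_k$ as $[k]!\ne0$, which gives injectivity. Also $\pi\Psi_i=\mu\pi$, so $\pi[k,\Psi]!=[k]!\pi$, which gives surjectivity. The components of $\Delta$ are sums of lifts of shuffles, and these act on $\CS_k$ as the binomials. \endproof

Our main example has $n\ge2$ and $q\ne0,\pm1$ real, with basis $x_1,\dots,x_n$ of $V$ and $x_i^*=x_{n+1-i}$. The braiding is $\Psi(x_i\tens x_i)=q^2x_i\tens x_i$ and
\[\Psi(x_i\tens x_j)=qx_j\tens x_i,\qquad\Psi(x_j\tens x_i)=qx_i\tens x_j+(q^2-1)x_j\tens x_i\qquad(i<j).\]
This is of real type and Hecke with $\mu=q^2$. The braided plane is the domain $\C_q^n$ with relations $x_jx_i=qx_ix_j$ for $i<j$. By a \emph{covariant} calculus on $\C_q^n$ we mean one that is graded by weight and $\C_q[SL_n]$-covariant. For $n=2$ this is the covariance used in \cite{BM}. Each $B_m$ is a simple $\C_q[SL_n]$-comodule and occurs exactly once in $B_k\tens B_{m-k}$, as in the classical case \cite{KS}.

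\section{Factorisable Dolbeault complex from a flat connection}\label{secconn}

In this section $A$ is any $*$-algebra and $E^\bullet=T_AE/I$ is any exterior algebra on it, with conjugate $F^\bullet=T_AF/I^*$. By a \emph{connection} we will mean a linear map $\nabla:E\to F\tens_AE$ such that
\[\nabla(a\xi)=\dbar a\tens\xi+a\nabla\xi,\qquad\nabla(\xi a)=(\nabla\xi)a+\sigma(\xi\tens\dbar a)\]
for an invertible bimodule map $\sigma:E\tens_AF\to F\tens_AE$, which is then determined by $\nabla$. The associated right connection is $\nabla^R=\sigma^{-1}\nabla$. We call $\nabla$ \emph{flat} if both curvatures
\[(\dbar\tens\id-\id\wedge\nabla)\nabla:E\to F^2\tens_AE,\qquad(\id\tens\dbar+\nabla^R\wedge\id)\nabla^R:E\to E\tens_AF^2\]
vanish. We call it \emph{real} if $h=\nabla\del:A\to F\tens_AE$ obeys $h(a)^\dagger=h(a^*)$.

\begin{lemma}\label{lemT} Let $\nabla$ be real, and let $T$ be the quotient of $T_A(E\oplus F)$ by the relations $\xi\tens\eta+\sigma(\xi\tens\eta)=0$ for $\xi\in E$, $\eta\in F$. Then $T$ is a bigraded $*$-algebra, and the product maps from $T_AF\tens_AT_AE$ and from $T_AE\tens_AT_AF$ to $T$ are bijective.
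\end{lemma}
\proof We have
\[ h(ab)=h(a)b+ah(b)+\dbar a\tens\del b+\sigma(\del a\tens\dbar b).\]
Applying $\dagger$ and comparing with $h(b^*a^*)$ gives $\dagger\sigma(\del a\tens\dbar b)=\sigma(\del b^*\tens\dbar a^*)$. Hence $\dagger\sigma=\sigma\dagger$ and the relations are $*$-stable.

The first product map is clearly onto. Let $A$ and $F$ act on $T_AF\tens_AT_AE$ by concatenation, and let $\xi\in E$ act by moving it past all the factors $F$ with $-\sigma$. This respects the relations of $T$, and acting on $1$ gives a left inverse to the product map. The second map is treated in the same way with $\sigma^{-1}$. \endproof

The maps $\dbar$ on $A$ and $\nabla$ on $E$ extend uniquely to a graded derivation $D:T_AE\to T$. Under the two identifications in the lemma, $D$ is the usual tensor product connection of $\nabla$ and, up to sign, that of $\nabla^R$. We say that $\nabla$ \emph{respects the relations} if both of these descend to $E^\bullet$, that is, if
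\[ DI\subseteq FI\cap IF\quad\text{in }T.\]

\begin{proposition}\label{propmax} If $E^\bullet$ is a maximal prolongation then every real flat connection respects the relations.
\end{proposition}
\proof For $\eta\in F$ put $\del\eta=(\nabla\eta^*)^*\in T$. This obeys the graded Leibniz rule for both actions of $A$. Since $*=-\dagger$ in degree two, reality says that $\del\dbar a=-h(a)$. Define
\[\del:F\tens_AE\to F\tens_AE^2,\qquad\del(\eta\xi)=(\del\eta)\xi-\eta\,\del\xi.\]
This is conjugate to $\dbar\tens\id-\id\wedge\nabla$. So flatness gives $\del\del\eta=0$, and in particular $\del h(a)=0$.

Let $r=\sum\del a_i\tens\del b_i\in R$ with $\sum a_i\del b_i=0$. Applying $\nabla$ to the last equation gives $\sum(\dbar a_i\,\del b_i+a_ih(b_i))=0$. We now apply $\del$, forming products in $T$ and projecting them to $F\tens_AE^2$, to obtain
\[0=\sum\big(-h(a_i)\del b_i+\del a_i\,h(b_i)\big)=-Dr\quad\text{in }F\tens_AE^2.\]
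Thus $DR\subseteq FR$.

For the other side, use $\del(\xi\eta)=(\del\xi)\eta-\xi\del\eta$ from $E\tens_AF$ to $E^2\tens_AF$. Flatness of $\nabla^R$ gives $\del h(a)=0$ for this map. Write $r$ with $\sum(\del a_i)b_i=0$. Then $\sum(h(a_i)b_i-\del a_i\,\dbar b_i)=0$, and applying $\del$ gives $Dr=0$ in $E^2\tens_AF$. Thus $DR\subseteq RF$.

Finally, for any homogeneous $\omega\in T_AE$ we have
\begin{equation}\label{move}(-1)^{|\omega|}\omega\,\dbar a=D(\omega a)-(D\omega)a,\qquad\dbar a\,\omega=D(a\omega)-aD\omega.\end{equation}
Taking $\omega\in R$ shows that $RF=FR$. The Leibniz rule now gives $DI\subseteq FI\cap IF$ for $I=\langle R\rangle$. \endproof

\begin{theorem}\label{thmconn} Let $E^\bullet$ be an exterior algebra on a $*$-algebra $A$. Factorisable Dolbeault complexes extending $E^\bullet$, up to isomorphisms that are the identity on $E^\bullet$, are in bijection with real flat connections that respect the relations. The connection of a complex is $\dbar:E\to\Omega^{1,1}\cong F\tens_AE$. For a maximal prolongation, the bijection is with all real flat connections.
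\end{theorem}
\proof Given the complex, define $\nabla$ as stated and define $\sigma$ by $\xi\eta=-\wedge\sigma(\xi\tens\eta)$. This is a connection by the Leibniz rule and factorisability. It is real because $(\dbar\del a)^*=-\dbar\del a^*$, and flat because $\dbar^2=0$. The algebra map $T\to\Omega$ takes $D$ to $\dbar$, and its kernel on $F\tens_AT_AE$ is both $FI$ and $IF$ by factorisability. So $\nabla$ respects the relations. Moreover, $\Omega=F^\bullet\tens_AE^\bullet$ has its product determined by $\sigma$, its $*$ and $\dbar$ determined on generators, and $\del=*\dbar*$. Hence $\nabla$ determines the complex.

Conversely, suppose that $\nabla$ is real and flat and respects the relations. By (\ref{move}) we have $IF=FI$ in $T$, and applying $*$ gives $EI^*=I^*E$. The ideal of $T$ generated by $I$ and $I^*$ is therefore
\[ J=(T_AF)I+I^*(T_AE)=I(T_AF)+(T_AE)I^*.\]
By Lemma~\ref{lemT} and right exactness of $\tens_A$, the bigraded $*$-algebra $\Omega=T/J$ is isomorphic by the product maps to both $F^\bullet\tens_AE^\bullet$ and $E^\bullet\tens_AF^\bullet$.

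The maps $\dbar:A\to F$, $\dbar:F\to F^2$ and $\nabla$ obey the graded Leibniz rule in $\Omega$ for both actions of $A$. Hence they extend to a graded derivation $\dbar:T_A(E\oplus F)\to\Omega$. This kills $I^*$ because $F^\bullet$ is a DGA, it kills $I$ by hypothesis, and it kills $\nabla E$ by flatness. The relations of $T$ are spanned by the elements
\[\xi\tens\dbar a+\nabla(\xi a)-(\nabla\xi)a,\]
and $\dbar$ sends such an element to $(\nabla\xi)\dbar a+0-(\nabla\xi)\dbar a=0$. So $\dbar$ descends to $\Omega$. Its square is a derivation vanishing on $A$, $E$ and $F$, hence is zero.

Now $\del=*\dbar*$ is a square-zero graded derivation extending the given one on $E^\bullet$. The derivation $\del\dbar+\dbar\del$ vanishes on $A$ by reality. It commutes with $\del$ and $\dbar$, so it also vanishes on $\del A$ and $\dbar A$, and hence everywhere. Thus $\Omega$ is a factorisable Dolbeault complex with connection $\nabla$. The last statement is Proposition~\ref{propmax}. \endproof

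\section{Factorisable Dolbeault complex on braided Hopf algebras}\label{secHopf}

\subsection{Construction for any covariant exterior algebra}

The axiom $\Delta*=\dagger\Delta$ makes the conjugate of a left-covariant exterior algebra right-covariant. The two can therefore be joined by a cotensor product.

\begin{theorem}\label{thmHopf} Let $B$ be a $*$-braided Hopf algebra in $\CM^H$ with invertible antipode, and let $F^\bullet$ be any left-covariant exterior algebra on $B$. Let $E^\bullet$ be its conjugate and $\rho=\dagger\lambda*:E^\bullet\to E^\bullet\btens B$. Then
\[\Omega=\{\omega\in E^\bullet\btens F^\bullet\mid(\rho\tens\id)\omega=(\id\tens\lambda)\omega\}\]
is an $H$-covariant factorisable Dolbeault complex extending $F^\bullet$. It is the only factorisable one in which $\dbar$ vanishes on the 1-forms in $\Lambda_E=\Lambda_F^*$.
\end{theorem}
\proof On the algebra $E^\bullet\btens F^\bullet$ define
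\[\del(\xi\tens\eta)=\del\xi\tens\eta,\qquad\dbar(\xi\tens\eta)=(-1)^{|\xi|}\xi\tens\dbar\eta,\qquad(\xi\tens\eta)^*=(-1)^{|\xi||\eta|}\eta^*\tens\xi^*.\]
The first two are anticommuting square-zero graded derivations, since $\del,\dbar$ are morphisms in $\CM^H$. The third preserves the cross relations $(1\tens\eta)(\xi\tens1)=(-1)^{|\xi||\eta|}\Psi(\eta\tens\xi)$ by (\ref{real}). It is therefore a graded $*$-structure, and $*\del=\dbar*$. In the same way, $\rho$ is a morphism of DGAs, and it extends $\dagger\Delta*=\Delta$.

The maps $\rho\tens\id$ and $\id\tens\lambda$ into $E^\bullet\btens B\btens F^\bullet$ are algebra maps commuting with $\del,\dbar$, and they are conjugate to each other. So their equaliser $\Omega$ is a bigraded subalgebra stable under $\del,\dbar,*$. By the coaction axioms, $\rho:E^\bullet\to\Omega^{\bullet,0}$ and $\lambda:F^\bullet\to\Omega^{0,\bullet}$ are isomorphisms of DGAs, with inverses given by the counit. They agree on $B$ and are interchanged by $*$. Thus $\Omega$ is a Dolbeault complex.

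By Lemma~\ref{lemHopfmod}, $F^\bullet=B\tens\Lambda_F$ as a left module and comodule. Hence
\[ E^\bullet\tens\Lambda_F\to\Omega,\qquad\xi\tens\eta\mapsto\rho(\xi)(1\tens\eta)\]
is bijective. This is the product map on $E^\bullet\tens_BF^\bullet=E^\bullet\tens\Lambda_F$. The conjugate of the second bijection in Lemma~\ref{lemHopfmod} is $E^\bullet=B\tens\Lambda_E$, so
\[ F^\bullet\tens_BE^\bullet=B\tens\Lambda_F\tens\Lambda_E,\qquad\Omega=B\tens\Lambda_E\tens\Lambda_F.\]
Elements $\eta\in\Lambda_F$ and $\xi\in\Lambda_E$ appear in $\Omega$ as $1\tens\eta$ and $\xi\tens1$. The product map between these two spaces is therefore $\pm\id\tens\Psi$ in each bidegree, and is bijective. This proves factorisability.

Finally, $\dbar(\xi\tens1)=0$. As the 1-forms in $\Lambda_E$ generate $E$ as a left module, their being $\dbar$-closed determines $\nabla$. Uniqueness follows from Theorem~\ref{thmconn}. \endproof

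For the standard exterior algebra on $B_+(V)$, the uniqueness statement shows that we recover (\ref{BMcx}). Taking $H=\C$, the theorem applies to every cocommutative Hopf $*$-algebra, in particular to group algebras and to enveloping algebras of real Lie algebras. On braided planes it also gives smaller complexes, which can be surjective.

\begin{corollary}\label{corU} Let $V\in\CM^H$ be a finite-dimensional unitary comodule and $U\subseteq V$ a subcomodule. Then $B_+(V)\btens\Lambda(V/U)$ extends to a factorisable Dolbeault complex. This is surjective if and only if $U+U^*=V$.
\end{corollary}
\proof The quotient of the standard exterior algebra by the ideal generated by $\dbar U$ is $B\btens\Lambda(V/U)$. It is left-covariant, so the theorem applies. The weight one part of $\Omega^1$ is $V/U^*\oplus V/U$ and generates $\Omega^1$ as a left module. The weight one part of $B\,\extd B$ is the image of $V$ in this space, which is all of it exactly when $U+U^*=V$. \endproof

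For $V=U\oplus U^*$ we obtain a surjective complex with $\Omega^1$ free of rank $\dim V$. When $H=\C$, this is the usual polynomial Dolbeault complex of a complex vector space.

\subsection{Necessity of real type}

\begin{theorem}\label{thmconverse} Let $\Psi$ be any invertible braiding on a finite-dimensional space $V$, and let $B=B_+(V)$ have any $*$-algebra structure with $V^*=V$. The standard exterior algebra extends to a factorisable Dolbeault complex if and only if $\dagger\Psi=\Psi\dagger$.
\end{theorem}
\proof Sufficiency is Theorem~\ref{thmHopf} with $H$ the FRT bialgebra. Conversely, given the complex, let $\tau=\del\dbar:V\to\Omega^{1,1}$. Applying $\del$ to the first relation in (\ref{std}) and $\dbar$ to the second gives
\[\tau\cdot\id-\dbar\cdot\del=(\del\cdot\dbar+\id\cdot\tau)\Psi,\qquad\dbar\cdot\del-\id\cdot\tau=-(\tau\cdot\id+\del\cdot\dbar)\Psi'.\]
Their sum is
\begin{equation}\label{tau}(\tau\cdot\id)(\id+\Psi')-(\id\cdot\tau)(\id+\Psi)=(\del\cdot\dbar)(\Psi-\Psi').\end{equation}
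The bimodule $\Omega^{1,1}=E\tens_BF=V\tens B\tens V$ is graded by weight, whether or not the complex is. Its lowest weight is two, and $\del\cdot\dbar$ is a bijection onto that component. The left side of (\ref{tau}) has only components of weight at least three. So both sides vanish and $\Psi=\Psi'$. \endproof

For example, take the quantum plane with $|q|=1$, $q$ not a root of unity and $x_i^*=x_i$. Then $\Psi'=\Psi^{-1}\ne\Psi$, so no factorisable doubling of the standard calculus exists.

\subsection{Uniqueness on the quantum plane}

\begin{theorem}\label{thmunique} For $n\ge2$ and real $q\ne0,\pm1$, the complex {\rm(\ref{BMcx})} is the only factorisable Dolbeault complex on $\C_q^n$ that extends the standard exterior algebra.
\end{theorem}
\proof By Theorem~\ref{thmconn}, it suffices to show that $\tau=\del\dbar$ vanishes on $V$. Suppose not, and let $\tau_0:V\to V\tens B_k\tens V$ be its nonzero component of least weight. Then (\ref{tau}) gives
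\begin{equation}\label{tau0}\tau_0\cdot\id=\id\cdot\tau_0\quad\text{on }\CS_2.\end{equation}

Let $\phi:V\tens B\tens V\to B$ be the product. By (\ref{std}) and $\pi\Psi=\mu\pi$, we have $\phi(v\omega)=\mu v\phi(\omega)$ and $\phi(\omega v)=\mu\phi(\omega)v$ for $v\in V$. Hence $g=\phi\tau_0:V\to B_m$, where $m=k+2$, also obeys (\ref{tau0}). We claim that $g=0$. Evaluating on $x_i\tens x_i$ shows that $g(x_i)$ commutes with $x_i$. For $i=1,n$ this forces $g(x_1)=\alpha x_1^m$ for some scalar $\alpha$, and $g(x_n)\in\C x_n^m$. Evaluating on $x_1\tens x_j+qx_j\tens x_1$ for $j>1$ gives
\[ q\,g(x_j)x_1-x_1g(x_j)=\alpha(q^{m+1}-1)x_1^mx_j.\]
The map $u\mapsto qux_1-x_1u$ sends $u=x_1^{a_1}\cdots x_n^{a_n}$ to $(q^{1+a_2+\dots+a_n}-1)x_1u$, so it is injective. Therefore
\[ g(x_j)=\alpha\,\frac{q^{m+1}-1}{q^2-1}\,x_1^{m-1}x_j.\]
As $m\ge2$, the case $j=n$ forces $\alpha=0$, and the claim follows.

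Suppose that $k\ge1$. In $\Omega^{1,2}=V\tens F^2$ we have $\dbar(\del v\,\eta)=-\tau(v)\eta-\del v\,\dbar\eta$ for $\eta\in F$, where the first term has higher weight than $\del v\,\eta$. The lowest component of $\dbar\tau(v)=0$ therefore reads $(\id\tens\dbar)\tau_0(v)=0$. Similarly $(\del\tens\id)\tau_0(v)=0$ in $E^2\tens V$. Use Lemma~\ref{lemHecke} to view $\tau_0(v)$ in $V\tens\CS_k\tens V$. Then $\id\tens\dbar$ is $[k]$ times the projection of the last two factors to $\Lambda^2(V)=V^{\tens2}/\CS_2$. Up to sign, $\del\tens\id$ is the same for the first two factors. Hence $\tau_0(v)\in\CS_{k+2}$, on which $\phi=\pi$ is injective. This contradicts $g=0$.

Suppose instead that $k=0$. Then $g=0$ says that $\tau_0(V)\subseteq K$. Put $u=\tau_0(x_i)\tens x_i\in K\tens V$ and $w=\Psi_2u$. By (\ref{std}), equation (\ref{tau0}) on $x_i\tens x_i$ reads $w=\Psi_1(x_i\tens\tau_0(x_i))$, so $\Psi_1^{-1}w\in V\tens K$. The braid relation gives
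\[\Psi_2\Psi_1w=\Psi_1\Psi_2\Psi_1u=-\Psi_1w,\]
so $\Psi_1w\in V\tens K$ as well. Since $\Psi_1-\mu\Psi_1^{-1}=\mu-1\ne0$, we obtain $w\in V\tens K$ and hence $u=\Psi_2^{-1}w\in V\tens K$. Thus $(\id\tens\pi)(\tau_0(x_i)\tens x_i)=0$. As $B$ is a domain, $\tau_0(x_i)=0$ for all $i$, which is again a contradiction. \endproof

\section{Surjective $*$-calculi on braided planes}\label{secsurj}

From now on $V\ne0$ is of real type, $B=B_+(V)$, and $E,F$ are the standard calculi. Every Dolbeault complex extending $F^\bullet$ has $\Omega^1=E\oplus F$ and $\extd=\del+\dbar$. By Corollary~\ref{corU} with $U=0$, none of them is surjective. We therefore look for a $*$-calculus in the strict sense which, like $\Omega^1$, has $F$ as a quotient. Such a calculus also has $E$ as a quotient, so it maps onto
\[\Gamma_0=B\,\extd B\subsetneq E\oplus F.\]

\subsection{A lower bound for the rank}

\begin{proposition}\label{propbound} A $*$-calculus on $B$ having $F$ as a quotient needs at least $\dim V+{\rm rank}(\id-\Psi^2)$ generators as a left module. In the Hecke case this number is $\dim B_1+\dim B_2$, and $\Gamma_0$ has codimension $\dim V+\dim K$ in $E\oplus F$.
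\end{proposition}
\proof The number of generators is at least $\dim\Gamma_0/B^+\Gamma_0$. Weight one contributes $\dim V$. In weight two, $\Gamma_0$ is spanned by the images of $\id\cdot\extd$ and of
\begin{equation}\label{defect}\extd\cdot\id-(\id\cdot\extd)\Psi=(\id\cdot\del)(\Psi^{-1}-\Psi).\end{equation}
The first image is the weight two part of $B^+\Gamma_0$. It projects injectively to $F$, whereas the second lies in $E$. So weight two contributes ${\rm rank}(\id-\Psi^2)$.

In the Hecke case $\im(\Psi^{-1}-\Psi)=\CS_2$, so this rank is $\dim B_2$. The codimension of $\Gamma_0$ is then $\dim V$ in weight one and $\dim K$ in weight two. By (\ref{defect}), $\Gamma_0$ contains the image of $V\tens\CS_2$ in the weight three part $B_2\tens V$ of $E$, viewed as a free left module. A functional $f$ on $V^{\tens3}$ that kills $K\tens V$ and $V\tens\CS_2$ obeys $f\Psi_1=\mu f$ and $f\Psi_2=-f$. The braid relation then gives $-\mu^2f=\mu f$, so $f=0$. Hence $\Gamma_0$ contains $E$ in weight three, and so in all higher weights. Since it projects onto $F$, it equals $E\oplus F$ in these weights. \endproof

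In general there need not be any finitely generated solution.

\begin{example}\label{exinf} Let $V$ have self-adjoint basis $x,y$, and let $\Psi$ fix $x\tens x$ and $y\tens y$, with
\[\Psi(x\tens y)=qy\tens x,\qquad\Psi(y\tens x)=qx\tens y\]
for real $q\ne0,\pm1$. This is of real type. For $a+b=k$, the braided factorial sends $x^{\tens a}\tens y\tens x^{\tens b}$ to
\[\sum_jj!\,(k-j)!\,C_j\,x^{\tens j}\tens y\tens x^{\tens(k-j)},\qquad\sum_jC_jt^j=(t+q)^a(1+qt)^b,\]
because each $x$ that crosses $y$ contributes a factor $q$. These polynomials are linearly independent, so the $x^ayx^b$ are linearly independent in $B$. In particular $yx^k\notin xB$.

By (\ref{defect}) we have $y\,\del x\in\Gamma_0$, and hence $\xi_k=(y\,\del x)x^k=yx^k\del x\in\Gamma_0$. The part of $\Gamma_0$ of degree $k+1$ in $x$ and zero in $y$ is spanned by $x^k\extd x$. So if $\xi_k\in B^+\Gamma_0$, then $\xi_k=x\omega+c\,yx^k\extd x$ for some $\omega\in\Gamma_0$ and $c\in\C$. Comparing left coefficients of $\del x$ and $\dbar x$ puts both $(1-c)yx^k$ and $c\,yx^k$ in $xB$, which is impossible. Thus $\Gamma_0/B^+\Gamma_0$ is infinite-dimensional, and no $*$-calculus having $F$ as a quotient is finitely generated as a left module.
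\end{example}

\subsection{Construction in the Hecke case}

Let $\Psi$ be Hecke, and let $\kappa$ act on weight $k$ as $\mu^k$. For a polynomial $p(t)=\sum_{k=0}^mc_kt^{m-k}$ and $s\in\CS_m$, put
\[\nu_p(s)=\sum_{k=0}^mc_kP_k(s)\in B\tens B.\]
For integers $a,b\ge0$ and $m=a+b+1$, let $N_{a,b}\subseteq B\tens B$ be the sub-bimodule generated by $\nu_p(\CS_m)$, where
\[ p(t)=p_{a,b}(t)=\prod_{i=-a}^b(t-\mu^i).\]
It lies in $\Omega^1_u$ because $p(1)=0$. We let $\Gamma_{a,b}=\Omega^1_u/N_{a,b}$, with maximal prolongation $\Omega_{a,b}$. These are graded by weight, and are covariant under any $H$ for which $V$ is a comodule and $\Psi$ is colinear.

\begin{theorem}\label{thmHecke} Let $V$ be Hecke of real type and $(a,b)\ne(0,0)$.
\begin{enumerate}
\item $\Gamma_{a,b}$ is the free left module on $\extd(B_1\oplus\dots\oplus B_{a+b})$. Every $\Omega^k_{a,b}$ is free of finite rank as a left and as a right module.
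\item The conjugate of $\Gamma_{a,b}$ is $\Gamma_{b,a}$, and $\Gamma_{0,1}=F$, $\Gamma_{1,0}=E$. For $a\ge1$, $\Gamma_{a,a}$ is a $*$-calculus having $E$ and $F$ as quotients, and the identity of $B$ extends to a map of $*$-DGAs from $\Omega_{a,a}$ to {\rm(\ref{BMcx})}.
\item The de Rham cohomology of $\Omega_{a,b}$ is $\C$, in degree zero.
\end{enumerate}
In particular, $\Gamma_{1,1}$ attains the bound in Proposition~\ref{propbound}.
\end{theorem}
\proof We have $P_k(s)^\dagger=P_{m-k}(s^\dagger)$, and $\CS_m$ is $\dagger$-stable. Reversing the coefficients of $p$ inverts its roots. Hence $N_{a,b}^\dagger=N_{b,a}$, and it is enough to prove freeness on the left.

(1) Write $N=N_{a,b}$ and $B_{<m}=\oplus_{k<m}B_k$. Since $p$ is monic, Lemma~\ref{lemHecke} shows that $B\tens B_{<m}+N$ contains $B\tens B_m$. This left submodule is therefore stable under right multiplication by $V$, so it is all of $B\tens B$. We show that
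\begin{equation}\label{split}B\tens B=N\oplus(B\tens B_{<m}),\end{equation}
which is equivalent to the first assertion.

First let $a=0$, and consider the braided jet map
\[\beta:B\tens B\to B\btens(B/(B^+)^m),\qquad\beta(f\tens g)=(f\tens1)\Delta g.\]
This is a bimodule map when $B$ acts on the right through $\Delta$. By Lemma~\ref{lemHecke},
\[\beta\nu_p(s)=\sum_{j<m}\Big(\sum_kc_k\binom{m-k}{j}_\mu\Big)P_{m-j}(s).\]
For all $l\ge0$, $\binom lj_\mu$ is given by a polynomial of degree $j$ in $\mu^l$. Since $p(\mu^i)=0$ for $0\le i<m$, the inner sums vanish, and so $\beta(N)=0$. On $B\tens B_{<m}$ the map $\beta$ is unitriangular for the weight of the second factor, hence bijective. This proves (\ref{split}). It also identifies $\Gamma_{0,b}$ with $B\tens B^+/(B^+)^m$, with $\extd g=\Delta g-g\tens1$. For $m=2$ this is $F$. For every $m$, coassociativity shows that $\Delta\tens\id$ is a compatible coaction on this calculus. By the universal property of the maximal prolongation, it extends to a DGA map $\Omega_{0,b}\to B\btens\Omega_{0,b}$. So each $\Omega^k_{0,b}$ is free by Lemma~\ref{lemHopfmod}.

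For general $a$, the left module automorphism $\id\tens\kappa^{-a}$ preserves $B\tens B_{<m}$ and takes sub-bimodules to sub-bimodules. It replaces $p(t)$ by $p(\mu^{-a}t)$, so it takes $N_{a,b}$ onto $N_{0,a+b}$. This gives (\ref{split}) in general.

For the higher forms we use the familiar device of adjoining the differential. Let $\CD_{a,b}$ be generated by $B$ and an element $\delta$ of degree one, with relations
\[\delta^2=0,\qquad\sum f_i\,\delta\,g_i=0\quad\text{for }\sum f_i\tens g_i\in N_{a,b}.\]
Graded commutator with $\delta$ makes this a DGA in which the relations of $\Gamma_{a,b}$ hold, so it receives a DGA map from $\Omega_{a,b}$. Conversely, the displayed relations hold in the algebra $\Omega_{a,b}\oplus\Omega_{a,b}\delta$ defined by $\delta^2=0$ and $\delta\omega=\extd\omega+(-1)^{|\omega|}\omega\delta$. The resulting maps between the two algebras are inverse on generators. Hence
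\[\CD^k_{a,b}\cong\Omega^k_{a,b}\oplus\Omega^{k-1}_{a,b}\]
as left modules. On the other hand, $\CD^k_{a,b}$ is the quotient of $B^{\tens(k+1)}$ by the tensors having $1$ in an interior place and those having an element of $N_{a,b}$ in two adjacent places. Since $N_{a,b}$ is graded, the map $\id\tens\kappa^{-a}\tens\dots\tens\kappa^{-ka}$ induces a left module isomorphism $\CD^k_{a,b}\cong\CD^k_{0,a+b}$. The latter is free, so $\Omega^k_{a,b}$ is projective. It is finitely generated because $\Gamma_{a,b}$ is. A finitely generated graded projective module over a connected graded algebra is free, which completes (1).

(2) Only the last sentence remains to be proved. Let $p'$ have degree $m'$, let $i+j+m'=m$ and let $s\in\CS_m$. Since $s\in V^{\tens i}\tens\CS_{m'}\tens V^{\tens j}$, we have $\nu_{t^jp'}(s)\in B_i\,\nu_{p'}(\CS_{m'})\,B_j$. As $p_{0,1}$ and $p_{1,0}$ divide $p_{a,a}$, it follows that $N_{a,a}\subseteq N_{0,1}\cap N_{1,0}$. So the relations of $\Gamma_{a,a}$ hold for $\del$, for $\dbar$ and for $\del+\dbar$. The universal property gives the DGA map, and it commutes with $*$ because it does so on generators.

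(3) By conjugation we may suppose that $b\ge1$. Then $p(\mu)=0$, so $f\tens g\mapsto f\kappa(g)$ kills $N$. It gives a map $\iota:\Gamma_{a,b}\to B$ with
\[\iota(f\omega g)=f\iota(\omega)\kappa(g),\qquad\iota(\extd f)=\kappa f-f.\]
Extend this to $T_B\Gamma_{a,b}$ by $\iota(B)=0$ and $\iota(\omega\omega')=\iota(\omega)\kappa(\omega')+(-1)^{|\omega|}\omega\,\iota(\omega')$. For $\sum f_i\tens g_i\in N$ we find
\[\iota\Big(\sum\extd f_i\tens\extd g_i\Big)=\kappa\Big(\sum f_i\extd g_i\Big)-\extd\Big(\sum f_i\kappa(g_i)\Big)+\sum(\extd f_i)g_i=0,\]
since each of the three sums is zero. So $\iota$ descends to $\Omega_{a,b}$. Both $X=\extd\iota+\iota\extd$ and $X=\kappa-\id$ commute with $\extd$ and obey $X(\omega\omega')=X(\omega)\kappa(\omega')+\omega X(\omega')$. They agree on $B$, so they are equal. Now $\kappa-\id$ is invertible in every positive weight, and the weight zero part of $\Omega_{a,b}$ is $\C$. \endproof

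By contrast, (\ref{BMcx}) does not obey the Poincar\'e lemma, since $\del v$ is $\extd$-closed but not $\extd$-exact for $0\ne v\in V$.

\subsection{All covariant projective $*$-calculi on the quantum plane}

\begin{theorem}\label{thmclass} Let $n\ge2$ and let $q\ne0,\pm1$ be real. The nonzero covariant $*$-calculi on $\C_q^n$ that are finitely generated and projective as left modules are exactly the $\Gamma_{a,a}$ with $a\ge1$. Their ranks are $\binom{n+2a}{n}-1$. In particular, the least rank is $n(n+3)/2$, and only $\Gamma_{1,1}$ attains it.
\end{theorem}
\proof These calculi have the stated properties by Theorem~\ref{thmHecke}. Let $\Gamma=\Omega^1_u/N$ be any such calculus. The map $B^+\to\Gamma/B^+\Gamma$ induced by $\extd$ is onto, colinear and right $B$-linear. Its kernel is a graded right ideal of finite codimension, and each $B_k$ is simple, so the kernel is $(B^+)^m$ for some $m$. We have $m\ge2$ by the graded Nakayama lemma. As $\Gamma$ is graded and projective, it is free on $\extd(B_1\oplus\dots\oplus B_{m-1})$. Thus (\ref{split}) holds.

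Projecting $1\tens B_m$ to $B\tens B_{<m}$ along $N$ is a graded colinear map, and $B_m$ occurs once in each $B_k\tens B_{m-k}$. So $\nu_p(\CS_m)\subseteq N$ for a unique monic $p=\sum c_kt^{m-k}$. Moreover $p(1)=0$ because $N\subseteq\Omega^1_u$.

To find $p$, put $x=x_1$, $y=x_2$ and consider the elements
\[ s_0=x^{\tens m},\qquad s_1=\sum_{i=0}^{m-1}q^i\,x^{\tens(m-1-i)}\tens y\tens x^{\tens i}\]
of $\CS_m$. From $yx=qxy$ we have $P_k(s_0)=x^k\tens x^{m-k}$ and
\[ P_k(s_1)=[m-k]\,x^k\tens x^{m-k-1}y+q^{m-k}[k]\,x^{k-1}y\tens x^{m-k}.\]
For $1\le k\le m$ let
\[ w_k=x^k\tens x^{m-k}y-q^{k-m-1}x^{k-1}y\tens x^{m+1-k}.\]
Using $[m]=[m-k]+\mu^{m-k}[k]$, we obtain for $0\le k\le m$
\begin{align*}
xP_k(s_1)-q^{-m}[m]\,yP_k(s_0)&=[m-k]\,w_{k+1},\\
q[m]\,P_k(s_0)y-P_k(s_1)x&=q\mu^{m-k}[k]\,w_k,
\end{align*}
where terms with coefficient $[0]$ are omitted. Multiplying by $c_k$ and summing shows that $N$ contains
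\[\sum_{k=1}^m[m+1-k]\,c_{k-1}w_k\qquad\text{and}\qquad\sum_{k=1}^m\mu^{m-k}[k]\,c_kw_k.\]
The first has a nonzero coefficient of $w_1$, while $w_2,\dots,w_m$ are linearly independent elements of $B\tens B_{<m}$. By (\ref{split}), the second is therefore a scalar multiple $\gamma$ of the first. Solving the resulting recursion with $c_0=1$ and applying the $q$-binomial theorem gives
\[ c_k=(-\zeta)^k\mu^{k(k-1)/2}\binom mk_\mu,\qquad p(t)=\prod_{i=0}^{m-1}(t-\zeta\mu^i),\qquad\zeta=-\gamma\mu^{1-m}.\]
Since $p(1)=0$, we have $p=p_{a,b}$ for some $a,b\ge0$ with $a+b+1=m$. So $N\supseteq N_{a,b}$, and equality holds because both obey (\ref{split}). Finally, $N=N^\dagger=N_{b,a}$, so the uniqueness of $p$ gives $a=b$. \endproof

\begin{corollary} Let $q\ne0,\pm1$ be real, and let $\C_q^2$ have generators $x$ and $y=x^*$ with $yx=qxy$. There is a covariant $*$-calculus with left basis $\extd x,\extd y,\extd(x^2),\extd(xy),\extd(y^2)$, whose bimodule structure is determined by the Leibniz rule and
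\begin{align*}
q^2\extd(x^3)&=[3]\big(x\,\extd(x^2)-x^2\extd x\big),\\
q^2\extd(x^2y)&=[2]\,x\,\extd(xy)+q^2y\,\extd(x^2)-x^2\extd y-q[2]\,xy\,\extd x,\\
q^2\extd(xy^2)&=x\,\extd(y^2)+q[2]\,y\,\extd(xy)-[2]\,xy\,\extd y-q^2y^2\extd x,\\
q^2\extd(y^3)&=[3]\big(y\,\extd(y^2)-y^2\extd y\big),
\end{align*}
where $[2]=1+q^2$ and $[3]=1+q^2+q^4$. It has both standard calculi as quotients, and its image in the 1-forms of {\rm(\ref{BMcx})} has codimension three. No $*$-calculus having a standard calculus as a quotient is generated by fewer than five elements as a left module.
\end{corollary}
\proof This is $\Gamma_{1,1}$, for which $p(t)=t^3-ct^2+ct-1$ with $c=q^{-2}[3]$. Its defining relations are
\[\sum\extd(uvw)=c\sum\big(u\,\extd(vw)-uv\,\extd w\big)\qquad\text{for }\sum u\tens v\tens w\in\CS_3.\]
We evaluate these on $x^{\tens3}$, $y^{\tens3}$ and
\[ x\tens x\tens y+q\,x\tens y\tens x+q^2y\tens x\tens x,\qquad x\tens y\tens y+q\,y\tens x\tens y+q^2y\tens y\tens x.\]
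The remaining statements follow from Theorem~\ref{thmHecke} and Proposition~\ref{propbound}. \endproof

\begin{thebibliography}{99}

\bibitem{BM} E. Beggs and S. Majid, Complex structure on quantum-braided planes, arXiv:2409.05253.

\bibitem{BegMa} E.J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Grundlehren Math. Wiss. 355, Springer (2020).

\bibitem{BegSmi} E. Beggs and S.P. Smith, Non-commutative complex differential geometry, J. Geom. Phys. 72 (2013) 7--33.

\bibitem{BD} Yu. Bespalov and B. Drabant, Hopf (bi-)modules and crossed modules in braided monoidal categories, J. Pure Appl. Algebra 123 (1998) 105--129.

\bibitem{BGKO} J. Bhowmick, B. Ghosh, A.O. Krutov and R. \'O Buachalla, Levi-Civita connection on the irreducible quantum flag manifolds, arXiv:2411.03102.

\bibitem{CHMW} B.L. Cerchiai, R. Hinterding, J. Madore and J. Wess, The geometry of a $q$-deformed phase space, arXiv:math/9807123.

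\bibitem{FM} G. Fiore and J. Madore, The geometry of the quantum Euclidean space, arXiv:math/9904027.

\bibitem{HN} F. Hausser and F. Nill, Diagonal crossed products by duals of quasi-quantum groups, Rev. Math. Phys. 11 (1999) 553--629.

\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer (1997).

\bibitem{Ma:alg} S. Majid, Algebras and Hopf algebras in braided categories, Lecture Notes in Pure and Appl. Math. 158, Dekker (1994) 55--105.

\bibitem{Ma} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press (1995).

\bibitem{Ma:hod} S. Majid, Hodge star as braided Fourier transform, Algebr. Represent. Theory 20 (2017) 695--733.

\bibitem{MS} S. Majid and F. Sim\~ao, Quantum jet bundles, arXiv:2202.03067.

\bibitem{Mok} T. Mokri, Matched pairs of Lie algebroids, Glasgow Math. J. 39 (1997) 167--181.

\bibitem{Bua} R. \'O Buachalla, Noncommutative complex structures on quantum homogeneous spaces, arXiv:1108.2374.

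\bibitem{OZ} O. Ogievetsky and B. Zumino, Reality in the differential calculus on $q$-Euclidean spaces, arXiv:hep-th/9205003.

\bibitem{PW} W. Pusz and S.L. Woronowicz, Twisted second quantization, Rep. Math. Phys. 27 (1989) 231--257.

\bibitem{WZ} J. Wess and B. Zumino, Covariant differential calculus on the quantum hyperplane, Nucl. Phys. B Proc. Suppl. 18B (1990) 302--312.

\bibitem{Zha} J.J. Zhang, Twisted graded algebras and equivalences of graded categories, Proc. London Math. Soc. 72 (1996) 281--311.

\end{thebibliography}

\end{document}
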